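\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\IS}{\ensuremath{\rho}\textnormal{-\textsc{IndepSet}}}

\title{The Sample Complexity of Tolerant Independent Set Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, how many random vertices are needed to tell whether a dense graph is $\epsilon_1$-close to, or $\epsilon_2$-far from, having an independent set of size $\rho n$. The answer is
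\[
\Theta\left(\frac{\rho^3\ln^2(2/\rho)}{(\epsilon_2-\epsilon_1)^2}\right).
\]
The upper bound holds for all $\rho$ and all $\epsilon_1<\epsilon_2$, and the lower bound holds whenever $\rho$ and $2\epsilon_2/\rho^2$ are bounded away from $1$. The tester of Seth (2025) required $\epsilon_1=O(\epsilon_2/\log^4(1/\epsilon_2))$ and used $O(\rho^3\log^5(1/\epsilon_2)/\epsilon_2^2)$ vertices. Both of our bounds are new even when $\epsilon_1=0$.

The upper bound rests on a sparse contraction lemma, which we prove using randomized fingerprints whose size is measured by mutual information. The lower bound comes from symplectic graphs. We also improve the edge query complexity of the problem, and we determine the sample complexity for hypergraphs of every fixed uniformity.
\end{abstract}

\section{Introduction}
In the dense graph model of Goldreich, Goldwasser and Ron \cite{GGR98}, the distance of an $n$-vertex graph $G$ to a property $\Pi$ is the least number of edge modifications that give it the property, divided by $n^2$. The graph is \emph{$\epsilon$-close} to $\Pi$ if this distance is at most $\epsilon$, and \emph{$\epsilon$-far} if it is at least $\epsilon$. A tester with sample size $s$ sees only the subgraph $G[S]$ induced by a uniformly random set $S$ of $\min(s,n)$ vertices.

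Following Parnas, Ron and Rubinfeld \cite{PRR06}, an \emph{$(\epsilon_1,\epsilon_2)$-tolerant tester} must accept $\epsilon_1$-close graphs and reject $\epsilon_2$-far graphs, each with probability at least $2/3$. The \emph{sample complexity} is the least $s$ for which this is possible for every $n$. Standard $\epsilon$-testing is the case $(0,\epsilon)$. A tester that handles every pair $\epsilon_1<\epsilon_2$ is called \emph{fully tolerant}.

We study the property \IS{} of having an independent set of size at least $\rho n$. The distance of $G=(V,E)$ to this property is
\[
d_\rho(G)=\min\left\{\frac{|E(U)|}{n^2}: U\subseteq V,\ |U|=\lceil\rho n\rceil\right\}.
\]
For standard testing, the bound $\widetilde O(\rho/\epsilon^4)$ of \cite{GGR98} was improved to $\widetilde O(\rho^4/\epsilon^3)$ by Feige, Langberg and Schechtman \cite{FLS04}, who also proved a lower bound of $\widetilde\Omega(\rho^3/\epsilon^2)$.\footnote{A tilde hides polylogarithmic factors. All other implicit constants are absolute unless we say otherwise.} Blais and Seth \cite{BS23} used the graph container method to obtain $O(\rho^3\log^3(1/\epsilon)/\epsilon^2)$.

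The closest work to ours is that of Seth \cite{Set25}. He proved a container lemma for sparse induced subgraphs and deduced that $O(\rho^3\log^5(1/\epsilon)/\epsilon^2)$ vertices suffice for $(\epsilon/(c\log^4(1/\epsilon)),\epsilon)$-tolerant testing. He asked for an efficient fully tolerant tester, and gave an example on which his procedure loses a logarithmic factor in the tolerance. General results give full tolerance at a higher price. Fiat and Ron \cite{FR21} obtain a large polynomial in $1/(\epsilon_2-\epsilon_1)$ for all graph partition properties. Fischer and Newman \cite{FN07} turn any tester into a distance estimator, and Carenini and Seth \cite{CS26} recently did so with polynomial loss.

There has also been recent progress on sampling dense optimization problems. Bender and Krauthgamer \cite{BK26} and Bei and Wu \cite{BW26} showed that $O(1/\delta^2)$ vertices suffice to estimate the maximum cut within $\delta n^2$, and \cite{BW26} covers dense constraint satisfaction problems in general. These problems have no constraint on the size of the solution. As we explain below, the method of these papers adapts to \IS{}, but by itself it loses a factor of nearly $1/\rho$.

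\subsection{An Optimal Fully Tolerant Tester}
Our main result is that the distance of the sample is a good estimate of the distance of the graph. Since $d_\rho(G)\le\rho^2$ for every graph, we assume throughout that $\epsilon_2\le\rho^2$.

\begin{restatable}{theorem}{thmUpper}\label{thm:upper}
Let $0<\rho\le1$, let $G$ be a graph on $n$ vertices, and let $S$ be a uniformly random set of $s$ vertices, where $1\le s\le n$. Then
\[
\E\,\bigl|d_\rho(G[S])-d_\rho(G)\bigr|=O\left(\frac{\rho^{3/2}\ln(2/\rho)}{\sqrt s}\right).
\]
Consequently, for all $0\le\epsilon_1<\epsilon_2$, the sample complexity of $(\epsilon_1,\epsilon_2)$-tolerant testing \IS{} is $O\bigl(\rho^3\ln^2(2/\rho)/(\epsilon_2-\epsilon_1)^2\bigr)$.
\end{restatable}

This removes the restriction on $\epsilon_1$ in \cite{Set25}, and it removes every factor of $\log(1/\epsilon)$ from the bounds of \cite{BS23,Set25}. The remaining factor $\ln^2(2/\rho)$ turns out to be necessary.

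\begin{restatable}{theorem}{thmLower}\label{thm:lower}
For every $0<\kappa\le1/2$ there is $c_\kappa>0$ such that the following holds. If $0<\rho\le1-\kappa$ and $0\le\epsilon_1<\epsilon_2\le(1-\kappa)\rho^2/2$, then the sample complexity of $(\epsilon_1,\epsilon_2)$-tolerant testing \IS{} is at least $c_\kappa\,\rho^3\ln^2(2/\rho)/(\epsilon_2-\epsilon_1)^2$.
\end{restatable}

A large complete graph has distance about $\rho^2/2$, so only the extreme ends of the parameter range are excluded (see Remark~\ref{rem:range}). Everywhere else, $(\epsilon_1,\epsilon_2)$-tolerant testing costs the same as standard $(\epsilon_2-\epsilon_1)$-testing, up to a constant factor.

\subsection{Main Technique: A Sparse Contraction Lemma}
The proof of Theorem~\ref{thm:upper} begins as in \cite{BK26,BW26}. A comparison argument replaces the quadratic objective by a family of linear ones, and symmetrization leads to a sum $\sum_{i\le N}\sigma_iu_i^+$. Here the $\sigma_i$ are random signs, $t^+=\max(t,0)$, and $u_i$ measures how much the $i$th sampled vertex would gain by joining a solution. That solution may depend on the signs.

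At this point those papers apply a contraction inequality in the style of Ledoux and Talagrand \cite{LT91}. In our problem only about $\rho N$ of the $u_i$ are positive, and contraction makes no use of this. The following lemma does.

\begin{restatable}{lemma}{lemMain}\label{lem:main}
Let $Q\ge2$, let $\pi$ be a distribution on a finite set $\mathcal X$, and let $a_1,\dots,a_N:\mathcal X\to[-1,1]$. Let $\sigma$ be uniform in $\{\pm1\}^N$, and let $x=x(\sigma)$ be a distribution on $\mathcal X$ that depends arbitrarily on $\sigma$ and satisfies $x\le Q\pi$ pointwise. Put $u_i=\sum_{\omega}x(\omega)a_i(\omega)$ and $k=\E\,|\{i:u_i>0\}|$. Then
\[
\left|\E\sum_{i=1}^N\sigma_iu_i^+\right|=O\left(\ln Q\cdot\sqrt{k+N/Q}\right).
\]
\end{restatable}

For graphs we use $Q=\Theta(1/\rho)$. Ordinary contraction gives $O(\sqrt{N\ln Q})$ in this setting, which would lead to sample complexity $O(\rho^2\ln(2/\rho)/(\epsilon_2-\epsilon_1)^2)$. Related Rademacher averages, under Euclidean constraints, appear in work on sparsely activated neural networks \cite{ADKM24,LSJGH26}. For us it is essential that no factor of $\log N$ is lost.

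We prove the lemma with fingerprints and containers, in the spirit of \cite{KW82,BS23,Set25}, with three differences. First, the fingerprint is random, and we pay for the information that it carries instead of its length. Second, it describes the vector $u$ at every scale of accuracy, and all scales share one budget. Third, an index may enter and leave the container repeatedly as the description improves. Two ingredients are borrowed. Describing a linear function by the mistakes of a multiplicative weights learner goes back to Littlestone \cite{Lit88} and Zhang \cite{Zha02}, and bounding selection bias by mutual information is an idea of Russo and Zou \cite{RZ16}.

\subsection{Edge Queries and Hypergraphs}
Blais and Seth \cite{BS24} gave a standard tester for \IS{} that queries only $\widetilde O(\rho^5/\epsilon^{7/2})$ pairs, fewer than an optimal sample contains. Seth \cite{Set25} asked whether such a saving is possible with tolerance. A routine thinning argument on top of Theorem~\ref{thm:upper} shows that it is.

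\begin{restatable}{theorem}{thmQuery}\label{thm:query}
For all $0\le\epsilon_1<\epsilon_2$, there is a non-adaptive $(\epsilon_1,\epsilon_2)$-tolerant tester for \IS{} that makes $O\bigl(\rho^4\epsilon_2\ln^3(2/\rho)/(\epsilon_2-\epsilon_1)^4\bigr)$ edge queries.
\end{restatable}

For $(\epsilon/2,\epsilon)$-tolerant testing, and hence for standard testing, this is $O(\rho^4\ln^3(2/\rho)/\epsilon^3)$.

Our proofs also extend to $r$-uniform hypergraphs, where distances are normalized by $n^r$. Improving on Langberg \cite{Lan04}, Grigorescu, Nasa and Seth \cite{GNS26} showed that the sample complexity of standard testing lies between $\Omega\bigl(\frac{\rho^{2r-1}}{(r-1)!^2\epsilon^2}\bigr)$ and $\widetilde O\bigl(\frac{r\rho^{2r-3}}{(r-2)!^2\epsilon^2}\bigr)$. They left the dependence on $\rho$ open. The next theorem settles it, with full tolerance, and is tight up to a constant for each fixed $r$.

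\begin{restatable}{theorem}{thmHyper}\label{thm:hyper}
For all $r\ge2$ and $0\le\epsilon_1<\epsilon_2$, the sample complexity of $(\epsilon_1,\epsilon_2)$-tolerant testing \IS{} in $r$-uniform hypergraphs is
\[
O\left(\left\lceil\frac{\rho^{2r-1}\ln^2(2/\rho)}{(r-2)!^2(\epsilon_2-\epsilon_1)^2}\right\rceil\right).
\]
If $\rho\le1-\kappa$ and $\epsilon_2\le(1-\kappa)\rho^r/r!$, it is at least $c_\kappa\,\rho^{2r-1}\ln^2(2/\rho)/\bigl(r!^2(\epsilon_2-\epsilon_1)^2\bigr)$, where $c_\kappa>0$ depends only on $\kappa\in(0,1/2]$.
\end{restatable}

\section{Preliminaries}
\paragraph{Notation.}
We write $E(U)$ for the set of edges inside $U$. For real functions $x,f$ on a finite set, $\ip xf=\sum_\omega x(\omega)f(\omega)$, and inequalities between functions are pointwise. For a nonempty $U\subseteq V$, let $\mu_U$ be the uniform distribution on $U$, viewed as a distribution on $V$, and let $\mu=\mu_V$. For a distribution $\nu$ on $V$, let $K(\nu)$ be the convex set of distributions $y\le\nu/\rho$. For $h:V\to[0,1]$, the mean of the top $\rho$ fraction of the values of $h$ is
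\begin{equation}\label{eq:top}
T_\nu(h)=\max_{y\in K(\nu)}\ip yh=\frac1\rho\int_0^1\min\bigl(\rho,\nu(h>t)\bigr)\,dt.
\end{equation}
The second equality follows by filling $y$ greedily in decreasing order of $h$.

\paragraph{Information Theory.}
Relative entropy $D(\cdot\|\cdot)$ and mutual information $I(\cdot\,;\cdot)$ use natural logarithms. Besides the chain rules and the data processing inequality, we use the following standard facts \cite{CT06}.
\begin{enumerate}
\item[(I1)] For discrete $X,Y,Z$ and any distribution $\nu$, we have $I(X;Y\mid Z)\le\E\ln\bigl(P(Y\mid X,Z)/\nu(Y)\bigr)$, where $P$ is the conditional mass function of $Y$.
\item[(I2)] If $Y_1,\dots,Y_m$ are independent given $X$, then $I(X;Y_1,\dots,Y_m)\le\sum_jI(X;Y_j)$.
\item[(I3)] If $Z$ is Gaussian with variance $v$ and independent of $X$, then $I(X;f(X)+Z)\le\frac12\ln(1+\E f(X)^2/v)$.
\item[(I4)] A random sign with mean $\beta$ has relative entropy at least $\beta^2/2$ from a uniform sign.
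\end{enumerate}

\paragraph{Concentration.}
Hoeffding's lemma says that $\E\exp(\lambda(X-\E X))\le\exp(\lambda^2/2)$ for $X\in[-1,1]$ and all real $\lambda$. We also use Chernoff's bound for a binomial variable $X$ and $0\le t\le\lambda$. It gives $\Pr[X\ge\lambda+t]\le\exp(-t^2/(3\lambda))$ if $\E X\le\lambda$, and $\Pr[X\le\lambda-t]\le\exp(-t^2/(3\lambda))$ if $\E X\ge\lambda$.

\section{A Fully Tolerant Tester for the Independent Set Property}\label{sec:tester}
This section derives Theorem~\ref{thm:upper} from Lemma~\ref{lem:main}. We write the distances of $G$ and $G[S]$ as optima of one quadratic form over $K(\mu)$ and $K(\mu_S)$. We bound the difference of these optima by a difference $T_{\mu_S}(h)-T_\mu(h)$, and then control that difference uniformly over $h$.

Let $A(v,w)=0$ if $vw$ is an edge, and $A(v,w)=1$ otherwise, including when $v=w$. Define
\[
\val(\nu)=\max_{y\in K(\nu)}\ip y{Ay}.
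\]
The first lemma is pipage rounding \cite{AS04}.

\begin{lemma}\label{lem:round}
For every nonempty $U\subseteq V$, we have $0\le d_\rho(G[U])-\frac{\rho^2}2(1-\val(\mu_U))\le\rho^{3/2}/\sqrt{|U|}$.
\end{lemma}
\begin{proof}
It is enough to consider $U=V$. Substituting $z=\rho ny$ shows that $\frac{\rho^2}2(1-\val(\mu))$ is the minimum of $n^{-2}\sum_{vw\in E}z_vz_w$ over $z\in[0,1]^V$ with sum $\rho n$. Scaling down the indicator of a set of size $\lceil\rho n\rceil$ gives the first inequality.

For the second, note that the objective is concave along any line on which one coordinate increases and another decreases at the same rate. Hence some minimizer has at most one fractional coordinate. Rounding that coordinate up gives a set of size $\lceil\rho n\rceil$, and increases the objective by at most $\lfloor\rho n\rfloor/n^2\le(\rho n)^{3/2}/n^2$.
\end{proof}

The second lemma is the quadratic case of the comparison principle of Bei and Wu \cite{BW26}. Bender and Krauthgamer \cite{BK26} prove a similar statement by a minimax argument.

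\begin{lemma}\label{lem:compare}
For any distributions $\nu,\nu'$ on $V$ there is a distribution $x\le(\nu+\nu')/\rho$ such that
\[
\val(\nu')-\val(\nu)\le2\bigl(T_{\nu'}(Ax)-T_\nu(Ax)\bigr).
\]
\end{lemma}
\begin{proof}
Let $z\in K(\nu')$ attain $\val(\nu')$. Let $y$ maximize $\frac12\ip y{Ay}+\ip y{Az}$ over $K(\nu)$, and put $x=(y+z)/2$. The gradient of this function at $y$ is $2Ax$. Since $K(\nu)$ is convex, first-order optimality gives $\ip y{Ax}=T_\nu(Ax)$. Therefore
\[
\val(\nu')-\val(\nu)\le\ip z{Az}-\ip y{Ay}=2\ip{z-y}{Ax}\le2\bigl(T_{\nu'}(Ax)-T_\nu(Ax)\bigr).\qedhere
\]
\end{proof}

The third lemma is where we use Lemma~\ref{lem:main}. Graphs need only $m=1$; larger $m$ will be used for hypergraphs.

\begin{lemma}\label{lem:uniform}
Let $m\ge1$ and $A:V\times V^m\to[0,1]$, and write $(Ax)(v)=\sum_wA(v,w)x(w)$. Let $\mathcal H_S$ be the set of functions $Ax$, where $x$ is a distribution on $V^m$ with $x\le((\mu+\mu_S)/\rho)^{\otimes m}$. For a uniformly random set $S$ of $s$ vertices,
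\[
\E\sup_{h\in\mathcal H_S}\bigl|T_{\mu_S}(h)-T_\mu(h)\bigr|=O\left(\frac{m\ln(2/\rho)}{\sqrt{\rho s}}\right).
\]
\end{lemma}
\begin{proof}
We may assume that $s<n$. For $l\ge1$, let $\mathcal F_l(S)$ consist of the functions $(h-\theta)^+$ with $h\in\mathcal H_S$ and $\theta\in[0,1]$ for which both $\mu(h>\theta)$ and $\mu_S(h>\theta)$ are at most $2^l\rho$. Put $\Delta_l=\sup_{f\in\mathcal F_l(S)}|\ip{\mu_S-\mu}f|$. The lemma follows from the two estimates
\begin{align}
\rho\,|T_{\mu_S}(h)-T_\mu(h)|&\le\sum_{l\ge1}2^{-l}\Delta_l\qquad\text{for all }h\in\mathcal H_S,\label{eq:peel}\\
\E\Delta_l&=O\left(m\ln(2/\rho)\sqrt{2^l\rho/s}\right).\label{eq:level}
\end{align}

\emph{Proof of \eqref{eq:peel}.} Name the two distributions $\nu,\nu'$ so that $T_{\nu'}(h)\ge T_\nu(h)$. Let $P(t)=\nu(h>t)$ and $P'(t)=\nu'(h>t)$. The set of $t\in[0,1]$ with $P(t)\le\rho$ and $P'(t)\le2^l\rho$ is an interval $[\theta_l,1]$, and
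\[
\int_{\theta_l}^1(P'-P)\,dt=\ip{\nu'-\nu}{(h-\theta_l)^+}\le\Delta_l.
\]
Let $g(t)=\sum_{l\ge1}2^{-l}\one[t\ge\theta_l]$. By \eqref{eq:top}, it suffices to check that at every $t$,
\[
\min(\rho,P')-\min(\rho,P)\le g\cdot(P'-P).
\]
If $P>\rho$, then $g=0$ and the left side is at most $0$. If $P,P'\le\rho$, then $g=1$ and equality holds. If $P\le\rho<P'$, let $l\ge1$ be least with $P'\le2^l\rho$. Then $g=2^{1-l}\ge\rho/P'$, so the right side is at least $\rho-\rho P/P'\ge\rho-P$, as required.

\emph{Proof of \eqref{eq:level}.} For each $S$ choose any $f_S=(Ax_S-\theta_S)^+\in\mathcal F_l(S)$. We will show that $|\E\ip{\mu_S-\mu}{f_S}|$ obeys the bound in \eqref{eq:level}. This suffices, because $0\in\mathcal F_l(S)$ and hence $\Delta_l\le\sup_f\ip{\mu_S-\mu}f+\sup_f\ip{\mu-\mu_S}f$.

Let $N=\min(s,n-s)$. Choose uniformly at random $2N$ distinct vertices $v_1^+,v_1^-,\dots,v_N^+,v_N^-$ and a set $S_0$ of $s-N$ further vertices. Take independent uniform signs $\sigma_i$, and put $S=S_0\cup\{v_i^{\sigma_i}:i\le N\}$. Then $S$ is a uniform set of size $s$. Given $S$, the vertex $v_i^{\sigma_i}$ is uniform in $S$ and $v_i^{-\sigma_i}$ is uniform in $V\setminus S$. Since $\mu_S-\mu=(1-s/n)(\mu_S-\mu_{V\setminus S})$, we get
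\begin{equation}\label{eq:symm}
\E\ip{\mu_S-\mu}{f_S}=\frac{1-s/n}N\,\E\left[\sum_i\sigma_if_S(v_i^+)-\sum_i\sigma_if_S(v_i^-)\right].
\end{equation}
The factor in front is at most $1/s$. Also, the expected number of the vertices $v_i^\pm$ at which $f_S$ is positive is at most
\begin{equation}\label{eq:active}
2^l\rho\left(N+\frac{Nn}{n-s}\right)\le3\cdot2^l\rho s.
\end{equation}

Condition on $S_0$ and the $v_i^\pm$, and let $W$ be the set of all these vertices. Now $f_S$ is a function of $\sigma$. As $S\subseteq W$ and $|W|\le2s$, we have $\mu+\mu_S\le4\pi_0$ for the fixed distribution $\pi_0=(\mu+\mu_W)/2$. Apply Lemma~\ref{lem:main} on $\mathcal X=V^m\times\{0,1\}$ with $Q=2(4/\rho)^m$ and
\[
\pi=\pi_0^{\otimes m}\otimes\mathrm{Bernoulli}(1/2),\qquad x=x_S\otimes\mathrm{Bernoulli}(\theta_S),\qquad a_i(w,b)=A(v_i^+,w)-b.
\]
Then $u_i^+=f_S(v_i^+)$, $N/Q\le\rho s$, and $\ln Q\le3m\ln(2/\rho)$. Average over the conditioning, using \eqref{eq:active} and the concavity of the square root. This shows that the expectation of the first sum in \eqref{eq:symm} is $O(m\ln(2/\rho)\sqrt{2^l\rho s})$ in absolute value. The second sum is bounded in the same way, and \eqref{eq:level} follows.
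\end{proof}

\thmUpper*
\begin{proof}
Apply Lemma~\ref{lem:round} to $V$ and to $S$, and apply Lemma~\ref{lem:compare} to $\mu$ and $\mu_S$ in both orders. With $m=1$, this gives
\[
|d_\rho(G[S])-d_\rho(G)|\le\frac{\rho^{3/2}}{\sqrt s}+\rho^2\sup_{h\in\mathcal H_S}|T_{\mu_S}(h)-T_\mu(h)|.
\]
The first statement now follows from Lemma~\ref{lem:uniform}.

For the second, let $\delta=\epsilon_2-\epsilon_1$ and $s=\lceil c_1\rho^3\ln^2(2/\rho)/\delta^2\rceil$ for a large constant $c_1$. Sample $\min(s,n)$ vertices. By the first statement and Markov's inequality,
\begin{equation}\label{eq:good}
\Pr\bigl[\,|d_\rho(G[S])-d_\rho(G)|\le\delta/4\,\bigr]\ge9/10.
\end{equation}
The tester accepts if and only if $d_\rho(G[S])\le(\epsilon_1+\epsilon_2)/2$.
\end{proof}

\section{The Sparse Contraction Lemma}
We now prove Lemma~\ref{lem:main}, and we keep its notation throughout the section. Let $J=\{i:u_i>0\}$. After an overview, Section~\ref{sec:proc} defines the fingerprints and containers. Sections~\ref{sec:finger} and~\ref{sec:cont} analyze them, and Section~\ref{sec:proof} completes the proof.

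\subsection{Proof Overview}
If $J$ were fixed, the sum would be the linear function $\ip x{\sum_{i\in J}\sigma_ia_i}$ of $x$, and its expectation would be at most $\sqrt{2k\ln Q}$. The difficulty is that $J$ depends on the signs.

We therefore reveal $J$ gradually. After round $j$, the fingerprint determines most coordinates of $u$ to within about $\tau_j=2^{-j}$. An index enters the container once it is recognized as positive, which typically happens when $u_i\approx\tau_j$. By then its sign may be biased. However, the squared biases sum to at most $2I_j$, where $I_j$ is the information in the fingerprint so far. If $k_j$ indices enter in round $j$, the biases contribute about
\[
\sum_j\tau_j\sqrt{k_jI_j}\le\sqrt k\,\Bigl(\sum_j\tau_j^2I_j\Bigr)^{1/2}.
\]
What remains after subtracting the biases is a martingale, which behaves as if $J$ were fixed. So we need $\sum_j\tau_j^2I_j=O(\ln^2Q)$, however many rounds there are.

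To achieve this, we maintain a guess $w$ for $x$. If $\ip w{a_i}$ differs from $u_i$ by more than $\tau_j$, a multiplicative update lowers $D(x\|w)$ by at least $\tau_j^2/2$. The total decrease over all rounds is at most $\ln Q$. Naming the index $i$ could cost $\ln N$, which is too much. But if a $1/\poly(Q)$ fraction of a known set $H_j$ is badly estimated, then naming a \emph{random} bad index of $H_j$ reveals only $O(\ln Q)$ information.

This leaves $|H_j|/\poly(Q)$ errors in round $j$, so we cannot take $H_j=[N]$ in every round. A second part of the fingerprint, a noisy spectral projection of $u$, solves this problem. It is cheap, and it handles the average index in all but $\poly(Q)$ rounds. The set $H_j$ consists of the indices that it does not handle in round $j$.

Finally, the few remaining errors can put an index on the wrong side of the container. We allow it to move back, but demand stronger evidence for each successive move.

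\subsection{Fingerprint and Container Procedures}\label{sec:proc}
Fix a number of rounds $M$; in the end we let $M\to\infty$. Put $\tau_j=2^{-j}$, and measure errors by
\[
\psi(t)=\bigl((|t|-1)^+\bigr)^2.
\]
Discard the points of $\mathcal X$ where $\pi$ vanishes. The vector $u$ is the image of $(x(\omega)/\sqrt{\pi(\omega)})_\omega$ under the fixed matrix $(a_i(\omega)\sqrt{\pi(\omega)})_{i,\omega}$. The former has squared norm at most $Q$, and the matrix has squared Frobenius norm at most $N$. The singular value decomposition therefore gives fixed orthonormal vectors $\phi_l\in\mathbb R^N$, fixed numbers $\lambda_l>0$, and coefficients $\xi_l=\xi_l(x)$ such that
\begin{equation}\label{eq:svd}
u=\sum_l\sqrt{\lambda_l}\,\xi_l\phi_l,\qquad\sum_l\lambda_l\le N,\qquad\sum_l\xi_l^2\le Q.
\end{equation}
Let $\Pi_j$ be the orthogonal projection onto the span of the $\phi_l$ with $\lambda_l\ge N\tau_j^2/Q^2$, and define
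\[
p_{j,i}=NQ\tau_j^2(\Pi_j)_{ii},\qquad H_j=\{i\in[N]:p_{j,i}>Q^{-4}\}.
\]
None of $\Pi_j$, $p_{j,i}$ and $H_j$ depends on $x$.

\begin{algorithm}[ht]
\caption{\textsc{Randomized Fingerprint}}\label{alg:finger}
\KwIn{A distribution $x\le Q\pi$, with $u_i=\ip x{a_i}$}
$w\gets\pi$\;
\For{$j=1,\dots,M$}{
 $Y_j\gets\Pi_j(u+\sqrt{NQ}\,\tau_j^2Z_j)$, for a fresh standard Gaussian vector $Z_j\in\mathbb R^N$\;
 $R_j\gets$ the empty list\;
 \While{$\sum_{i\in H_j}\psi(e_i)>Q^{-8}|H_j|$, where $e_i=(u_i-\ip w{a_i})/\tau_j$,}{
  Draw $i\in H_j$ with probability proportional to $\psi(e_i)$\;
  Append $(i,\sgn e_i)$ to $R_j$\;
  Multiply each $w(\omega)$ by $\exp(\tau_j\sgn(e_i)a_i(\omega))$ and renormalize\;
 }
 $F_j\gets(Y_j,R_j)$\;
 $\hat u_{j,i}\gets\ip w{a_i}$ for $i\in H_j$, and $\hat u_{j,i}\gets(Y_j)_i$ for $i\notin H_j$\;
}
\end{algorithm}

Algorithm~\ref{alg:finger} produces the fingerprint $F_1,\dots,F_M$, using randomness independent of $\sigma$. The updates of $w$ can be replayed from the lists. Hence the estimates $\hat u_{j,i}$ are determined by $F_{\le j}=(F_1,\dots,F_j)$. Algorithm~\ref{alg:cont} turns these estimates into containers.

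\begin{algorithm}[ht]
\caption{\textsc{Moving Container}}\label{alg:cont}
\KwIn{The estimates $\hat u_{j,i}$}
$C_0\gets\emptyset$\;
\For{$j=1,\dots,M$}{
 \For{$i=1,\dots,N$}{
  Let $t-1$ be the number of moves that $i$ has made so far\;
  \lIf{$(-1)^{t-1}\hat u_{j,i}>(t+1)\tau_j$}{$i$ makes its $t$th move}
 }
 $C_j\gets$ the set of indices that have made an odd number of moves\;
}
\end{algorithm}

Let $B_{t,j}$ be the set of indices that make their $t$th move in round $j$. It is determined by $F_{\le j}$. The disjoint union $B_t=\bigcup_jB_{t,j}$ is the set of indices that move at least $t$ times, so
\begin{equation}\label{eq:alternate}
\one[i\in C_M]=\sum_{t\ge1}(-1)^{t-1}\one[i\in B_t].
\end{equation}

\subsection{A Fingerprint Lemma}\label{sec:finger}
Define the total error of the estimates by
\[
\mathcal E=\sum_{j=1}^M\sum_{i=1}^N\psi\left(\frac{u_i-\hat u_{j,i}}{\tau_j}\right).
\]
The next lemma bounds both the error and the information, uniformly in $M$.

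\begin{lemma}\label{lem:finger}
Algorithm~\ref{alg:finger} terminates, and
\[
\E\,\mathcal E\le\frac{12N}Q\qquad\text{and}\qquad\sum_{j=1}^M\tau_j^2\,I(x;F_{\le j})\le40\ln^2Q.
\]
\end{lemma}
\begin{proof}
\emph{Termination.} Consider an update from $w$ to $w'$ in round $j$, with index $i$ and $\zeta=\sgn e_i$. Since $\psi(e_i)>0$, we have $|e_i|>1$. By Hoeffding's lemma,
\[
D(x\|w)-D(x\|w')=\tau_j\zeta u_i-\ln\ip w{\exp(\tau_j\zeta a_i)}\ge\tau_j^2|e_i|-\frac{\tau_j^2}2\ge\frac{\tau_j^2|e_i|}2.
\]
Initially $D(x\|\pi)\le\ln Q$, and relative entropy is nonnegative. So the algorithm terminates, and in every execution
\begin{equation}\label{eq:budget}
\sum_j\tau_j^2\sum_{\text{updates in round }j}|e_i|\le2\ln Q,
\end{equation}
where $e_i$ is the error of the chosen index at the time of the update.

\emph{Error.} Summing geometric series and using \eqref{eq:svd}, we obtain
\begin{align}
\sum_j\frac{\|u-\Pi_ju\|_2^2}{\tau_j^2}&=\sum_l\lambda_l\xi_l^2\sum_{j:\ \tau_j^{-2}<N/(Q^2\lambda_l)}\tau_j^{-2}\le\frac{4N}{3Q},\label{eq:tail}\\
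\sum_{j,i}p_{j,i}&=NQ\sum_l\ \sum_{j:\ \tau_j^2\le Q^2\lambda_l/N}\tau_j^2\le\frac43NQ^3.\label{eq:variance}
\end{align}
By \eqref{eq:variance}, $\sum_j|H_j|\le\frac43NQ^7$. The stopping rule of the loop then shows that the pairs $(j,i)$ with $i\in H_j$ contribute at most $\frac{4N}{3Q}$ to $\mathcal E$.

For $i\notin H_j$, the number $(u_i-\hat u_{j,i})/\tau_j$ is the sum of $(u-\Pi_ju)_i/\tau_j$ and a centered Gaussian of variance $p_{j,i}\le Q^{-4}$. This Gaussian has fourth moment $3p_{j,i}^2\le3Q^{-4}p_{j,i}$. Moreover,
\[
\psi(a+b)\le\bigl(|a|+(|b|-1)^+\bigr)^2\le2a^2+2b^4.
\]
By \eqref{eq:tail} and \eqref{eq:variance}, these pairs contribute at most $\frac{8N}{3Q}+\frac{8N}Q$ in expectation. In total, $\E\,\mathcal E\le12N/Q$.

\emph{Information in the projections.} Let $b_l=\sqrt{\lambda_l\,\E\xi_l^2/(NQ)}$. Then $\sum_lb_l\le1$ by \eqref{eq:svd} and Cauchy--Schwarz. Apply (I2) and (I3) to the coordinates of $Y_j$ in the basis $\phi_l$. Since $\frac12\ln(1+t^2)\le\min(t^2,\sqrt t)$ for $t\ge0$, we get
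\begin{equation}\label{eq:infoY}
\sum_j\tau_j^2I(x;Y_j)\le\sum_{l,j}\frac{\tau_j^2}2\ln\left(1+\frac{b_l^2}{\tau_j^4}\right)
\le\sum_l\left(\sum_{j:\ \tau_j^2\ge b_l}\frac{b_l^2}{\tau_j^2}+\sum_{j:\ \tau_j^2<b_l}\sqrt{b_l}\,\tau_j\right)\le4.
\end{equation}

\emph{Information in the lists.} If $H_j$ is empty, so is $R_j$. Otherwise, let $\nu_j$ be the law of a random list that at each step stops with probability $1/2$, and otherwise appends a uniform element of $H_j\times\{\pm1\}$. Thus $\nu_j(R)=\frac12(4|H_j|)^{-|R|}$. Given $x$ and all earlier entries, the algorithm draws $i$ with probability at most $Q^8e_i^2/|H_j|$. By (I1),
\[
I(x;R_j\mid R_{<j})\le\ln2+\E\sum_{\text{updates in round }j}\ln(4Q^8e_i^2).
\]
For $|e_i|\ge1$ and $Q\ge2$, we have $\ln(4Q^8e_i^2)\le10\ln Q+2(|e_i|-1)\le10|e_i|\ln Q$. So \eqref{eq:budget} gives
\begin{equation}\label{eq:infoR}
\sum_j\tau_j^2I(x;R_j\mid R_{<j})\le\frac{\ln2}3+20\ln^2Q.
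\end{equation}

Given $x$, the vectors $Y_1,\dots,Y_j$ and the sequence $R_{\le j}$ are independent. By (I2) and the chain rule,
\[
I(x;F_{\le j})\le\sum_{j'\le j}\bigl(I(x;Y_{j'})+I(x;R_{j'}\mid R_{<j'})\bigr).
\]
Multiply by $\tau_j^2$, sum over $j$, and use $\sum_{j\ge j'}\tau_j^2\le\frac43\tau_{j'}^2$. By \eqref{eq:infoY} and \eqref{eq:infoR}, the result is at most $\frac43(4+\frac{\ln2}3+20\ln^2Q)\le40\ln^2Q$.
\end{proof}

\subsection{A Container Lemma}\label{sec:cont}
The next lemma is deterministic. It says that there are few moves, that indices moving in round $j$ have $|u_i|=O(\tau_j)$ on average, and that the last container is an accurate substitute for $J$.

\begin{lemma}\label{lem:cont}
In every execution of the two algorithms,
\begin{enumerate}
\item[(a)] $\sum_tt^2|B_t|\le|J|+5\mathcal E$;
\item[(b)] $\sum_{t,j}\sum_{i\in B_{t,j}}u_i^2/\tau_j^2\le72|J|+369\,\mathcal E$;
\item[(c)] $\sum_i\bigl|u_i^+-u_i\one[i\in C_M]\bigr|\le N\tau_M(M+3+\sqrt{\mathcal E})$.
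\end{enumerate}
\end{lemma}
\begin{proof}
Put $\hat u_{0,i}=0$ and $\eta_{j,i}=(|u_i-\hat u_{j,i}|/\tau_j-1)^+$. Then $\eta_{0,i}=0$, $\mathcal E=\sum_{j,i}\eta_{j,i}^2$, and
\begin{equation}\label{eq:eta}
|u_i-\hat u_{j,i}|\le(1+\eta_{j,i})\tau_j.
\end{equation}
Say that $i$ is \emph{misplaced} after round $j$ if it lies in exactly one of $C_j$ and $J$. Call a move \emph{good} if the index was misplaced just before it, and \emph{bad} otherwise. The moves of each index alternate between good and bad.

Suppose that the $t$th move of $i$ is bad and occurs in round $j$. Then $(-1)^{t-1}u_i=-|u_i|$, whereas $(-1)^{t-1}\hat u_{j,i}>(t+1)\tau_j$. By \eqref{eq:eta},
\begin{equation}\label{eq:bad}
t+|u_i|/\tau_j\le\eta_{j,i}.
\end{equation}

Next suppose that $i$ is misplaced after round $j\ge0$, having made $t-1$ moves. Then $(-1)^{t-1}u_i=|u_i|$. We also have $(-1)^{t-1}\hat u_{j,i}\le(t+1)\tau_j$. This is trivial if $j=0$. It follows from the rule for moving if $i$ did not move in round $j$. If $i$ did move in round $j$, the left side is negative. By \eqref{eq:eta},
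\begin{equation}\label{eq:misplaced}
|u_i|\le(t+2+\eta_{j,i})\tau_j.
\end{equation}

For (a), we sum $t^2$ over all moves. An index moves at most once per round, so by \eqref{eq:bad} the bad moves contribute at most $\mathcal E$. A good move with $t\ge2$ follows a bad move, and $t^2\le4(t-1)^2$, so these good moves contribute at most $4\mathcal E$. A good move with $t=1$ is made by an element of $J$.

For (b), the bad moves again contribute at most $\mathcal E$ by \eqref{eq:bad}. For a good $t$th move in round $j$, apply \eqref{eq:misplaced} to round $j-1$. This gives
\[
u_i^2/\tau_j^2\le(6t+2\eta_{j-1,i})^2\le72t^2+8\eta_{j-1,i}^2.
\]
By (a), the good moves contribute at most $72(|J|+5\mathcal E)+8\mathcal E$.

For (c), the $i$th term is $|u_i|$ if $i$ is misplaced after round $M$, and is zero otherwise. Apply \eqref{eq:misplaced} with $t\le M+1$ and $\eta_{M,i}\le\sqrt{\mathcal E}$.
\end{proof}

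\subsection{Proof of the Sparse Contraction Lemma}\label{sec:proof}
\lemMain*
\begin{proof}
Run both algorithms on $x=x(\sigma)$. For each $t$ we use a separate exposure process. For $j=1,\dots,M$, this process reveals $F_j$ and then reveals the signs of the indices in $B_{t,j}$ in increasing order. Formally, let $\mathcal G_{t,j,i}$ be the sigma-field generated by $F_{\le j}$ and by the variables $\sigma_{i'}\one[i'\in B_{t,j'}]$ with $(j',i')$ lexicographically before $(j,i)$. Define
\[
\beta_{t,j,i}=\one[i\in B_{t,j}]\,\E[\sigma_i\mid\mathcal G_{t,j,i}],\qquad
X_t(\omega)=\sum_{j,i}\bigl(\sigma_i\one[i\in B_{t,j}]-\beta_{t,j,i}\bigr)a_i(\omega).
\]
By \eqref{eq:alternate},
\begin{equation}\label{eq:split}
\sum_{i\in C_M}\sigma_iu_i=\sum_t(-1)^{t-1}\ip x{X_t}+\sum_{t,j,i}(-1)^{t-1}\beta_{t,j,i}u_i.
\end{equation}

\emph{The martingale terms.} Fix $t$, $\omega$ and a real $\lambda$. The terms of $X_t(\omega)$ are martingale differences in lexicographic order, and the event $i\in B_{t,j}$ belongs to $\mathcal G_{t,j,i}$. Applying Hoeffding's lemma to one term at a time gives $\E\exp(\lambda X_t(\omega)-\lambda^2|B_t|/2)\le1$. By Jensen's inequality and $x\le Q\pi$,
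\[
\exp\left(\lambda\E\ip x{X_t}-\frac{\lambda^2}2\E|B_t|\right)\le\E\sum_\omega x(\omega)\exp\left(\lambda X_t(\omega)-\frac{\lambda^2}2|B_t|\right)\le Q.
\]
Optimizing over $\lambda$ gives $|\E\ip x{X_t}|\le\sqrt{2\ln Q\cdot\E|B_t|}$. Now use Cauchy--Schwarz with $\sum_tt^{-2}\le2$, followed by Lemmas~\ref{lem:cont}(a) and~\ref{lem:finger}:
\begin{equation}\label{eq:mart}
\sum_t|\E\ip x{X_t}|\le2\Bigl(\ln Q\cdot\E\sum_tt^2|B_t|\Bigr)^{1/2}\le2\sqrt{(k+60N/Q)\ln Q}.
\end{equation}

\emph{The bias terms.} Although each $t$ has its own exposure process, all of them can be charged to the same information. We claim that for every $j$,
\begin{equation}\label{eq:bias}
\E\sum_{t,i}\beta_{t,j,i}^2\le2I(x;F_{\le j}).
\end{equation}
Condition on $F_{\le j}$, which fixes all moves in rounds $1,\dots,j$. Order $[N]$ by decreasing number of moves made before round $j$. Among indices with the same number, put those that move in round $j$ first, and order any remaining ties by increasing index. The predecessors of an index $i\in B_{t,j}$ are then exactly
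\[
\bigcup_{j'<j}B_{t,j'}\ \cup\ \{i'\in B_{t,j}:i'<i\}.
\]
These are the indices whose signs are revealed in $\mathcal G_{t,j,i}$. So $\beta_{t,j,i}$ is the mean of $\sigma_i$ given $F_{\le j}$ and the signs of its predecessors. Each $i$ lies in $B_{t,j}$ for at most one $t$.

Apply the chain rule for relative entropy in this order, together with (I4). It shows that the conditional law of $\sigma$ has relative entropy at least $\frac12\E[\sum_{t,i}\beta_{t,j,i}^2\mid F_{\le j}]$ from the uniform law. The average of this relative entropy is $I(\sigma;F_{\le j})$, which is at most $I(x;F_{\le j})$ by data processing. This proves \eqref{eq:bias}.

By Cauchy--Schwarz, \eqref{eq:bias}, and Lemmas~\ref{lem:finger} and~\ref{lem:cont}(b),
\begin{equation}\label{eq:biastotal}
\E\sum_{t,j,i}|\beta_{t,j,i}u_i|\le\Bigl(\E\sum_{t,j,i}\tau_j^2\beta_{t,j,i}^2\Bigr)^{1/2}\Bigl(\E\sum_{t,j}\sum_{i\in B_{t,j}}\frac{u_i^2}{\tau_j^2}\Bigr)^{1/2}=O\left(\ln Q\cdot\sqrt{k+N/Q}\right).
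\end{equation}

\emph{Conclusion.} By \eqref{eq:split}, \eqref{eq:mart} and \eqref{eq:biastotal}, the quantity $|\E\sum_{i\in C_M}\sigma_iu_i|$ satisfies the desired bound, with a constant independent of $M$. By Lemmas~\ref{lem:cont}(c) and~\ref{lem:finger}, it differs from $|\E\sum_i\sigma_iu_i^+|$ by at most $N2^{-M}(M+3+\sqrt{12N/Q})$. Let $M\to\infty$.
\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}
A graph with one independent set of size just below $\rho n$ already forces a tester to estimate the size of that set. To gain the factor $\ln^2(2/\rho)$, we use a graph with $\exp(\Omega(\ln^2(1/\rho)))$ such sets, most pairs of which barely overlap, and we enlarge a random one. The sets are the maximal isotropic subspaces of a symplectic space. Random subsets of similar graphs are familiar from Ramsey theory; see, for example, \cite{CF21}.

Let $q\ge5$ be a prime and $m\ge0$. Equip $\F_q^{2m}$ with the form $[v,w]=\sum_{i=1}^m(v_iw_{m+i}-v_{m+i}w_i)$. A \emph{Lagrangian} is an $m$-dimensional subspace on which the form vanishes. We use two standard facts \cite{Tay92}. There are $\prod_{i=1}^m(q^i+1)$ Lagrangians. If $W$ is a $j$-dimensional subspace of a Lagrangian, then the Lagrangians containing $W$ correspond to those of $W^\perp/W\cong\F_q^{2(m-j)}$.

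\begin{lemma}\label{lem:symplectic}
\begin{enumerate}
\item[(a)] If $y:\F_q^{2m}\to[0,bq^{-m}]$ has sum at most $1$, then $\sum_{[v,w]=0}y(v)y(w)\le\frac1q+(1-\frac1q)b$.
\item[(b)] If $L,L'$ are independent uniform Lagrangians, then $\Pr[\dim(L\cap L')\ge j]\le2^{-j(j+1)/2}$ for $0\le j\le m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\zeta$ be a primitive complex $q$th root of unity. The indicator of $[v,w]=0$ is $\frac1q\sum_{t\in\F_q}\zeta^{t[v,w]}$. For $t\ne0$, the matrix $(\zeta^{t[v,w]})_{v,w}$ has orthogonal rows of norm $q^m$. Its quadratic form at $y$ therefore has absolute value at most $q^m\|y\|_2^2\le b$. For $t=0$ the form is at most $1$. This proves (a).

For (b), a union bound over the $j$-dimensional subspaces of $L$ bounds the probability by
\[
\frac{\prod_{i=m-j+1}^m(q^i-1)}{\prod_{i=1}^j(q^i-1)}\cdot\prod_{i=m-j+1}^m\frac1{q^i+1}\le\prod_{i=1}^j\frac1{q^i-1}\le2^{-j(j+1)/2}.\qedhere
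\]
\end{proof}

\thmLower*
\begin{proof}
\emph{Parameters.} Let $p_i=2\epsilon_i/\rho^2$, so that $0\le p_1<p_2\le1-\kappa$. Let $q$ be the least prime larger than $2/\kappa$, and put
\[
\alpha=\frac{p_2-p_1}{(1-p_1)(1-\kappa/2)},\qquad\rho_0=(1-\alpha)\rho,\qquad m=\lfloor\log_q(1/\rho_0)\rfloor,\qquad\eta=\min(1,\alpha\rho/\kappa).
\]
Since $(p_2-p_1)/(1-p_1)\le p_2\le(1-\kappa/2)^2$, we have $\alpha\le1-\kappa/2$. Hence
\begin{equation}\label{eq:params}
\rho_0\ge\kappa\rho/2,\qquad\alpha\le2(p_2-p_1)/\kappa,\qquad\rho_0+\eta(1-\rho_0)>\rho,
\end{equation}
where the last inequality uses $1-\rho_0>\kappa$. The choice of $q$ gives $p_1+(1-p_1)(1-1/q)\alpha>p_2$. Set $p=0$ if $p_1=0$, and otherwise take $p$ slightly smaller than $p_1$. In both cases we can ensure that
\begin{equation}\label{eq:slack}
p+(1-p)(1-1/q)\alpha>p_2.
\end{equation}

\emph{The graphs.} The set of \emph{types} is $\F_q^{2m}\cup\{*\}$. Two types $v,w$ are \emph{compatible} if neither is $*$ and $[v,w]=0$. For a distribution $\nu$ on types, define a random graph $G_n(\nu)$ as follows. Give its $n$ vertices independent types from $\nu$. Join every incompatible pair, and join each compatible pair independently with probability $p$.

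Let $\nu_0$ give mass $\rho_0q^{-m}$ to each vector and the remaining mass $1-\rho_0q^m\ge0$ to $*$. Every Lagrangian has mass $\rho_0$. For a Lagrangian $L$, let $\nu_L=(1-\eta)\nu_0+\eta\,\mathrm{Unif}(L)$. We keep all parameters fixed and let $n\to\infty$.

With probability $1-o(1)$, the graph $G_n(\nu_L)$ is $\epsilon_1$-close. Indeed, $\nu_L(L)>\rho$ by \eqref{eq:params}, so at least $\lceil\rho n\rceil$ vertices have types in $L$. The first $\lceil\rho n\rceil$ of them span edge density $p+o(1)$, and they span no edges if $p_1=0$.

With probability $1-o(1)$, the graph $G_n(\nu_0)$ is $\epsilon_2$-far. By the law of large numbers, the type distribution of every set $U$ of size $\lceil\rho n\rceil$ is at most $(1+o(1))\nu_0/\rho$. Lemma~\ref{lem:symplectic}(a), with $b=1-\alpha+o(1)$, shows that at least a $(1-1/q)\alpha-o(1)$ fraction of the pairs in $U$ are incompatible. Given the types, Hoeffding's inequality and a union bound over $2^n$ sets show that every $|E(U)|$ is within $o(n^2)$ of its mean. Now apply \eqref{eq:slack}.

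\emph{Indistinguishability.} The view of a tester can be generated from the types of its $s$ sampled vertices and independent randomness. So if a tester exists for all $n$, then $\nu_0^{\otimes s}$ and the mixture $\E_L\nu_L^{\otimes s}$, with $L$ uniform, have total variation distance at least $1/3$. This distance is at most $\frac12\sqrt{\chi^2}$, where $\chi^2$ is the chi-square divergence of the mixture from $\nu_0^{\otimes s}$. Writing $j=\dim(L\cap L')$, we have
\[
1+\chi^2=\E_{L,L'}\left(\sum_v\frac{\nu_L(v)\nu_{L'}(v)}{\nu_0(v)}\right)^s
=\E_{L,L'}\left(1-\eta^2+\frac{\eta^2q^{j-m}}{\rho_0}\right)^s
\le\E_{L,L'}\exp\left(\frac{s\eta^2}{\rho_0}q^{j-m}\right).
\]
Suppose that $s\le c(m+1)^2\rho_0/\eta^2$. Since $(m+1)^2\le(j+1)^2(m-j+1)^2\le(j+1)^2q^{m-j}$, the exponent is at most $c(j+1)^2$. By Lemma~\ref{lem:symplectic}(b),
\[
\chi^2\le\sum_{j\ge0}2^{-j(j+1)/2}\bigl(\exp(c(j+1)^2)-1\bigr).
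\]
By dominated convergence, this is at most $1/4$ for a small absolute constant $c$. The total variation distance is then at most $1/4$, a contradiction.

Finally, $m+1\ge\max(1,\log_q(1/\rho))\ge\ln(2/\rho)/(2\ln q)$. Together with \eqref{eq:params}, this shows that every tester has
\begin{equation}\label{eq:lower}
s>\frac{c(m+1)^2\rho_0}{\eta^2}\ge\frac{c\kappa^5}{32\ln^2q}\cdot\frac{\ln^2(2/\rho)}{\rho\,(p_2-p_1)^2}.
\end{equation}
Substituting $p_2-p_1=2(\epsilon_2-\epsilon_1)/\rho^2$ proves the theorem.
\end{proof}

\begin{remark}\label{rem:range}
The problem does become easier at the excluded ends of the range. Take $\epsilon_1=0$. If $\rho=1$, it suffices to look for an edge among $O(1/\epsilon_2)$ vertices. If $\epsilon_2$ is sufficiently close to $\rho^2/2$, then a large $\epsilon_2$-far graph is nearly complete, and it suffices to look for a non-edge among $O(1/\rho)$ vertices. We do not determine the exact complexity as $\kappa\to0$.
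\end{remark}

\section{Edge Queries and Hypergraphs}
We finish with the two extensions. The first uses the fact that a tolerant tester needs only approximate edge counts in its sample.

\thmQuery*
\begin{proof}
Take $\delta$, $s$ and $S$ as in the proof of Theorem~\ref{thm:upper}. Since $\delta\le\rho^2$ and $c_1$ is large, $\rho s\ge1$. For a large constant $c_2$, put
\[
B=\frac{c_2\,\rho s\ln(2/\rho)\,\epsilon_2}{\delta^2}=O\left(\frac{\rho^4\epsilon_2\ln^3(2/\rho)}{\delta^4}\right),\qquad p=\min\left(1,\frac B{|S|^2}\right).
\]
Query each pair in $S$ independently with probability $p$, and let $G'$ be the graph on $S$ formed by the edges found. Accept if and only if $d_\rho(G')\le p(\epsilon_1+\epsilon_2)/2$.

Suppose that the event in \eqref{eq:good} holds. If $p=1$, the answer is correct. Otherwise, consider the subsets of $S$ of size $\lceil\rho|S|\rceil$. There are at most $(e/\rho)^{2\rho s}$ of them. If $G$ is $\epsilon_1$-close, one of them spans at most $(\epsilon_1+\delta/4)B$ edges of $G'$ in expectation. If $G$ is $\epsilon_2$-far, each spans at least $(\epsilon_2-\delta/4)B$ in expectation. Chernoff's bound with $t=\delta B/4$ and a union bound give error probability at most
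\[
(e/\rho)^{2\rho s}\exp\left(-\frac{\delta^2B}{48\epsilon_2}\right)\le\frac1{10}.
\]
The expected number of selected pairs is at most $B/2$. We reject without querying if more than $5B$ are selected, which has probability at most $1/10$. The total error probability is at most $3/10$.
\end{proof}

We do not know whether this query bound is optimal.

\thmHyper*
\begin{proof}
Let $A(v_1,\dots,v_r)$ be $0$ if $\{v_1,\dots,v_r\}$ is an edge and $1$ otherwise, and extend $A$ to a symmetric multilinear form. Write $A(y^a,z^{r-a})$ for its value on $a$ copies of $y$ and $r-a$ copies of $z$. Let $\val(\nu)=\max_{y\in K(\nu)}A(y^r)$.

In the proof of Lemma~\ref{lem:round}, the objective becomes $n^{-r}\sum_{f\in E}\prod_{v\in f}z_v$, which is concave along the same lines. Rounding the last coordinate costs at most $\binom{\lfloor\rho n\rfloor}{r-1}/n^r$. Hence
\[
0\le d_\rho(G[U])-\frac{\rho^r}{r!}\bigl(1-\val(\mu_U)\bigr)\le\frac{\rho^{r-1/2}}{(r-1)!\sqrt{|U|}}.
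\]

For the comparison step we again follow \cite{BW26}. Let $z$ attain $\val(\nu')$, and let $y\in K(\nu)$ maximize $\sum_{a=1}^r\frac1aA(y^a,z^{r-a})$. View $A$ as a function on $V\times V^{r-1}$. The gradient at $y$ is then $rAx$, where
\[
x=\frac1r\sum_{a=1}^ry^{\otimes(a-1)}\otimes z^{\otimes(r-a)}\le\left(\frac{\nu+\nu'}\rho\right)^{\otimes(r-1)}.
\]
So $\ip y{Ax}=T_\nu(Ax)$, and a telescoping sum gives
\[
\val(\nu')-\val(\nu)\le A(z^r)-A(y^r)=r\ip{z-y}{Ax}\le r\bigl(T_{\nu'}(Ax)-T_\nu(Ax)\bigr).
\]
Lemma~\ref{lem:uniform} with $m=r-1$ now yields
\[
\E\,|d_\rho(G[S])-d_\rho(G)|=O\left(\frac{\rho^{r-1/2}\ln(2/\rho)}{(r-2)!\sqrt s}\right),
\]
and the upper bound follows from Markov's inequality.

For the lower bound, repeat the proof of Theorem~\ref{thm:lower} with $p_i=r!\,\epsilon_i/\rho^r$. Make an $r$-set an edge if it contains an incompatible pair, and otherwise make it an edge independently with probability $p$. Vertices with types in a Lagrangian still span density $p+o(1)$, and no edges if $p=0$. In any vertex set, the fraction of $r$-subsets that contain an incompatible pair is at least the fraction of pairs that are incompatible. So the two random hypergraphs are respectively $\epsilon_1$-close and $\epsilon_2$-far with probability $1-o(1)$. The type distributions are defined as before, so \eqref{eq:lower} holds and gives the stated bound.
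\end{proof}

\begin{thebibliography}{LSJGH26}
\small
\bibitem[ADKM24]{ADKM24} P. Awasthi, N. Dikkala, P. Kamath and R. Meka. Learning neural networks with sparse activations. arXiv:2406.17989, 2024.
\bibitem[AS04]{AS04} A. Ageev and M. Sviridenko. Pipage rounding: a new method of constructing algorithms with proven performance guarantee. \emph{J. Comb. Optim.} 8, 2004.
\bibitem[BK26]{BK26} I. Bender and R. Krauthgamer. Optimal sample complexity for Max-Cut. arXiv:2611.03205, 2026.
\bibitem[BS23]{BS23} E. Blais and C. Seth. Testing graph properties with the container method. \emph{FOCS}, 2023. arXiv:2308.03289.
\bibitem[BS24]{BS24} E. Blais and C. Seth. New graph and hypergraph container lemmas with applications in property testing. \emph{STOC}, 2024. arXiv:2403.18777.
\bibitem[BW26]{BW26} X. Bei and W. Wu. The optimizer's windfall: bounding hindsight gain under random restrictions. arXiv:2611.03468, 2026.
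\bibitem[CF21]{CF21} D. Conlon and A. Ferber. Lower bounds for multicolor Ramsey numbers. \emph{Adv. Math.} 378, 2021.
\bibitem[CS26]{CS26} G. Carenini and C. Seth. Testing implies distance estimation with polynomial loss. arXiv:2611.04276, 2026.
\bibitem[CT06]{CT06} T. Cover and J. Thomas. \emph{Elements of Information Theory}. Second edition, Wiley, 2006.
\bibitem[FLS04]{FLS04} U. Feige, M. Langberg and G. Schechtman. Graphs with tiny vector chromatic numbers and huge chromatic numbers. \emph{SIAM J. Comput.} 33, 2004.
\bibitem[FN07]{FN07} E. Fischer and I. Newman. Testing versus estimation of graph properties. \emph{SIAM J. Comput.} 37, 2007.
\bibitem[FR21]{FR21} N. Fiat and D. Ron. On efficient distance approximation for graph properties. \emph{SODA}, 2021.
\bibitem[GGR98]{GGR98} O. Goldreich, S. Goldwasser and D. Ron. Property testing and its connection to learning and approximation. \emph{J. ACM} 45, 1998.
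\bibitem[GNS26]{GNS26} E. Grigorescu, S. Nasa and C. Seth. Testing the independent set property in hypergraphs. arXiv:2607.13011, 2026.
\bibitem[KW82]{KW82} D. Kleitman and K. Winston. On the number of graphs without 4-cycles. \emph{Discrete Math.} 41, 1982.
\bibitem[Lan04]{Lan04} M. Langberg. Testing the independence number of hypergraphs. \emph{RANDOM}, 2004.
\bibitem[Lit88]{Lit88} N. Littlestone. Learning quickly when irrelevant attributes abound: a new linear-threshold algorithm. \emph{Machine Learning} 2, 1988.
\bibitem[LSJGH26]{LSJGH26} X. Li, Z. Sha, J. Jiang, J. Gao and A. Han. Nearly tight Rademacher bounds for sparsely activated neural networks. arXiv:2609.09130, 2026.
\bibitem[LT91]{LT91} M. Ledoux and M. Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.
\bibitem[PRR06]{PRR06} M. Parnas, D. Ron and R. Rubinfeld. Tolerant property testing and distance approximation. \emph{J. Comput. Syst. Sci.} 72, 2006.
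\bibitem[RZ16]{RZ16} D. Russo and J. Zou. Controlling bias in adaptive data analysis using information theory. \emph{AISTATS}, 2016.
\bibitem[Set25]{Set25} C. Seth. A tolerant independent set tester. \emph{STOC}, 2025. arXiv:2503.21441.
\bibitem[Tay92]{Tay92} D. E. Taylor. \emph{The Geometry of the Classical Groups}. Heldermann, 1992.
\bibitem[Zha02]{Zha02} T. Zhang. Covering number bounds of certain regularized linear function classes. \emph{J. Mach. Learn. Res.} 2, 2002.
\end{thebibliography}

\end{document}
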